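\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Vlasov--Poisson plasmas with magnetic noises]{Vlasov--Poisson plasmas with multiplicative magnetic noises: global well-posedness and critical velocity decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the three-dimensional periodic Vlasov--Poisson system in an external electromagnetic field that is regular in space and white in time. The magnetic part is a common noise which depends on the position and grows linearly in the velocity. For $C^1$ data of any size that decay like $\exp(-\lambda|v|^{2/3})$, we prove that there is a unique global classical solution. We also identify $2/3$ as the critical exponent for the propagation of Sobolev regularity. If the datum and its gradient decay like $\exp(-|v|^\theta)$ with $\theta>2/3$, the solution stays in $H^1$ almost surely. For every $\theta<2/3$ there is a smooth datum with this decay whose solution leaves $H^1$ instantly. In particular, with magnetic noise the system is not even locally solvable in Sobolev spaces with polynomial velocity weights.
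\end{abstract}

\maketitle

\section{Introduction}

We consider a collisionless plasma on $\T^3=(\R/2\pi\mathbb Z)^3$ whose particles all feel the same rapidly fluctuating electromagnetic field. Fix a filtered probability space which satisfies the usual conditions and carries independent real Brownian motions $W^1,W^2,\dots$. The density $f_t(x,v)$ of particles at position $x\in\T^3$ with velocity $v\in\R^3$ solves the Stratonovich equation
\begin{equation}\label{svp}
\begin{aligned}
&df+(v\cdot\nabla_xf+E\cdot\nabla_vf)\,dt+\sum_{k\ge1}\sigma_k\cdot\nabla_vf\circ dW^k_t=0,\qquad \sigma_k(x,v):=e_k(x)+v\times b_k(x),\\
&E=K*\rho,\qquad \rho_t(x):=\int_{\R^3}f_t(x,v)\,dv,
\end{aligned}
\end{equation}
with a deterministic initial datum $f_0$. Setting $\cL_k:=\sigma_k\cdot\nabla_v$, its It\^o form is
\[
df+(v\cdot\nabla_xf+E\cdot\nabla_vf)\,dt+\sum_k\cL_kf\,dW^k_t=\frac12\sum_k\cL_k^2f\,dt.
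\]
Here $K=-\gamma\nabla G$, where $G$ is the Green function of $-\Delta$ on $\T^3$. The constant $\gamma\in\R$ is arbitrary, so attractive interactions are included and we may normalize the mass to one. The electric and magnetic modes $e_k,b_k:\T^3\to\R^3$ satisfy
\begin{equation}\label{noise}
\sum_k\big(\|e_k\|_{H^4}^2+\|b_k\|_{H^4}^2\big)<\infty.
\end{equation}

Without noise, global classical solutions for large data go back to Pfaffelmoser \cite{Pf}, Schaeffer \cite{Sc} and Lions and Perthame \cite{LP} in $\R^3$, and to Batt and Rein \cite{BR} on the torus; see also Pallard \cite{Pa}. Knopf \cite{Kn} treated compactly supported data in a deterministic magnetic field. Velocity moments in the magnetized system are studied in \cite{Re,BGIJ}, and the recent preprint \cite{Wu} considers gyroscopic forces and velocity diffusion. We claim no novelty for deterministic fields.

The study of strong solutions to \eqref{svp} was begun by Bedrossian and Papathanasiou \cite{BP}. For electric noise they proved local well-posedness in the spaces $H^s_m$ with norm
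\[
\|f\|_{H^s_m}^2:=\sum_{|j|\le s}\iint|\partial^j_{x,v}f|^2\jp v^m\,dxdv,\qquad \jp v:=(1+|v|^2)^{1/2}.
\]
They indicated an extension to magnetic noise in \cite[Remark 1.4]{BP}, and left global existence open. Weak solutions for electric noise are constructed in \cite{FL}. To our knowledge, no global result for classical solutions is available when the magnetic field is white in time.

Our first aim is to prove such a result. We start from an idea that Choi and Salem \cite{CS} used for Cucker--Smale particles with a common noise that is linear in the velocity. Following \cite{CF}, they freeze the noise path and regard the stochastic equation as a transport equation. They then integrate the noise exactly along the characteristics by a geometric Brownian motion. This bounds the velocities of all particles at once by one almost surely finite random constant, and no moment of this constant is needed.

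For \eqref{svp}, the scalar integrating factor of \cite{CS} becomes a random field of rotations $R_t(x)$, in the spirit of the Doss--Sussmann transformation \cite{Do,Su}. Since $R_t$ depends on $x$, removing the noise creates a force that is \emph{quadratic} in the velocity. This force bends fast trajectories strongly, but it changes their speed only at a linear rate. We exploit this by running the Pfaffelmoser--Schaeffer decomposition, in the form given by Pallard, on time intervals adapted to the speed. The estimate is closed by a descending induction on the speed.

Our second aim is to find out how fast the data must decay in $v$. Magnetic noise differs from electric noise in this respect: two nearby particles of speed $w$ separate at an exponential rate of order $w^{2/3}$. This produces a sharp transition between persistence and immediate loss of regularity.

We use the following notion of solution, where $\jp{f,\varphi}:=\iint f\varphi\,dxdv$.

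\begin{definition}\label{def}
A nonnegative adapted process $f$ is a global classical solution of \eqref{svp} if, almost surely,
\begin{itemize}
\item[(i)] $\rho$ is bounded on bounded time intervals, and $f$, $\nabla_{x,v}f$, $E$, $\nabla_xE$ are jointly continuous in all variables;
\item[(ii)] for every $\varphi\in C_c^\infty(\T^3\times\R^3)$ and $t\ge0$,
\begin{equation}\label{weak}
\jp{f_t,\varphi}=\jp{f_0,\varphi}+\int_0^t\Big\langle f_s,\,v\cdot\nabla_x\varphi+E\cdot\nabla_v\varphi+\frac12\sum_k\cL_k^2\varphi\Big\rangle ds+\sum_k\int_0^t\jp{f_s,\cL_k\varphi}\,dW^k_s.
\end{equation}
\end{itemize}
\end{definition}

Our first theorem gives global well-posedness.

\begin{theorem}\label{thm1}
Assume \eqref{noise}. Let $f_0\in C^1_b(\T^3\times\R^3)$ be a probability density such that
\begin{equation}\label{data}
f_0(x,v)\le Ce^{-\lambda|v|^{2/3}}\quad\text{for some }C,\lambda>0.
\end{equation}
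Then \eqref{svp} has a global classical solution, and it is unique up to indistinguishability. If moreover $\iint e^{\lambda'|v|^{2/3}}|\nabla_{x,v}f_0|^2\,dxdv<\infty$ for all $\lambda'>0$, then almost surely
\begin{equation}\label{H1}
\sup_{0\le t\le T}\iint e^{\lambda'|v|^{2/3}}|\nabla_{x,v}f_t|^2\,dxdv<\infty\quad\text{for all }\lambda',T>0.
\end{equation}
\end{theorem}

\begin{remark}
Both conclusions hold if $f_0+|\nabla f_0|\le Ce^{-|v|^\theta}$ with $\theta>2/3$. This covers compactly supported data and data with Maxwellian tails. Neither the datum nor the noise has to be small, and the electric and magnetic noises may be correlated.
\end{remark}

The second theorem shows that the exponent $2/3$ cannot be lowered in \eqref{H1}. Two divergence-free magnetic modes are enough.

\begin{theorem}\label{thm2}
Let $b_1=(0,0,\cos x_1)$ and $b_2=(0,0,\sin x_1)$, and let all other $b_k$ and all $e_k$ vanish. For every $\theta\in(0,2/3)$ there is a smooth positive probability density $f_0$, with $|\partial^jf_0|\le C_je^{-|v|^\theta}$ for all multi-indices $j$, which has the following properties.
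\begin{itemize}
\item[(i)] Equation \eqref{svp} has a global classical solution $f$ such that, for each $t>0$, almost surely the set $\{|\nabla_{x,v}f_t|\ge M\}$ has infinite Lebesgue measure for every $M$. In particular $f_t\notin H^1$.
\item[(ii)] Let $s\ge3$ and $m>3$. If $\tau$ is a stopping time and $\tilde f$ is an adapted solution of \eqref{weak} on $[0,\tau]$ with datum $f_0$ and continuous paths in $H^s_m$, then $\tau=0$ almost surely.
\end{itemize}
\end{theorem}

\begin{remark}
The datum in Theorem \ref{thm2} belongs to every $H^s_m$. Hence the extension to magnetic noise indicated in \cite[Remark 1.4]{BP} does not hold in those spaces. The theorem proved in \cite{BP}, which concerns electric noise, is not affected.
\end{remark}

\begin{remark}
The sharpness we prove concerns regularity. We do not know whether uniqueness can fail for tails heavier than \eqref{data}. We also do not treat higher Sobolev norms, or polynomial tails in the purely electric case.
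\end{remark}

In Section \ref{sec2} we construct the integrating factor and the stochastic characteristics. Section \ref{sec3} contains the almost sure velocity bound, a stability estimate, and the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

For $x\in\T^3$, $|x|$ denotes the distance to the origin. We write $z=(x,v)$ and $\mu:=f_0\,dz$. Let $\mm(r):=r(1+\log(1/r))$ for $r\le1$ and $\mm(r):=1$ for $r\ge1$. This function is concave and nondecreasing, and $\int_0^1dr/\mm(r)=\infty$. The kernel $K$ is odd and satisfies the classical bounds
\begin{equation}\label{kernel}
|G|\le\frac C{|x|},\quad|K|\le\frac C{|x|^2},\quad|\nabla K|\le\frac C{|x|^3},\quad\int_{\T^3}|K(x-y)-K(x'-y)|\,dy\le C\mm(|x-x'|).
\end{equation}

\subsection{An integrating factor for the noise}
Let $A_k(x)$ be the antisymmetric matrix with $A_k(x)v=v\times b_k(x)$. Consider
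\begin{equation}\label{gauge}
dR_t=\sum_kA_kR_t\circ dW^k_t,\qquad dg_t=\sum_k(A_kg_t+e_k)\circ dW^k_t,\qquad R_0=I,\quad g_0=0.
\end{equation}
Since $H^4(\T^3)$ is an algebra, \eqref{noise} shows that the It\^o form of \eqref{gauge} has globally Lipschitz coefficients in the Hilbert space $H^4$. It therefore has a unique adapted solution with continuous paths in $H^4\subset C^{2,1/2}$, see \cite[Chapter 7]{DZ}. By antisymmetry $d(R^TR)=0$, so $R_t(x)$ is a rotation for all $(t,x)$. We set
\[
\Lambda_t:=\sup_{s\le t}\big(\|R_s\|_{C^2}+\|g_s\|_{C^2}\big),\qquad\Phi_t(x,u):=R_t(x)u+g_t(x),\qquad\Gamma_t:=-R_t^T\sum_{j=1}^3\Phi_t^j\,\partial_{x_j}\Phi_t.
\]
The matrices $R^T\partial_{x_j}R$ are antisymmetric, so the cubic part of $u\cdot\Gamma$ vanishes. Hence, for $t\le T$ and with $C$ depending only on $\Lambda_T$,
\begin{equation}\label{Gamma}
|\Gamma|+|\nabla_x\Gamma|\le C\jp u^2,\qquad|\nabla_u\Gamma|+|\Phi|+|\nabla_x\Phi|\le C\jp u,\qquad|u\cdot\Gamma|\le C\jp u^2.
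\end{equation}
The same antisymmetry gives
\begin{equation}\label{div}
\nabla_u\cdot\Gamma=-\sum_j\partial_{x_j}\Phi^j-\sum_j\Phi^j\operatorname{tr}(R^T\partial_{x_j}R)=-\nabla_x\cdot\Phi.
\end{equation}

\subsection{Stochastic characteristics}
We call a field $F(t,x)$ \emph{admissible} if it is adapted and continuous, and $|F(t,x)-F(t,x')|\le C\mm(|x-x'|)$ on each bounded time interval with an almost surely finite $C$. A field given up to a stopping time is kept constant afterwards. For admissible $F$ we solve, path by path,
\begin{equation}\label{ode}
\dot X_t=\Phi_t(X_t,U_t),\qquad\dot U_t=R_t^T(X_t)F(t,X_t)+\Gamma_t(X_t,U_t),\qquad(X_0,U_0)=z,
\end{equation}
and we put $V_t:=\Phi_t(X_t,U_t)$. By \eqref{Gamma}, there is $C_1\ge1$ depending only on $\Lambda_T$ such that
\begin{equation}\label{speed}
\Big|\frac d{dt}\jp{U_t}\Big|\le|F(t,X_t)|+C_1\jp{U_t}\quad\text{for }t\le T.
\end{equation}
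Together with Osgood's criterion, this shows that \eqref{ode} defines a global flow of homeomorphisms. The flow is $C^1$ if $\nabla_xF$ is continuous. It preserves volume, by \eqref{div} and approximation of $F$. The map $z\mapsto(X_t,V_t)$ is then also a volume-preserving homeomorphism, and we define
\[
f^F_t(X_t(z),V_t(z)):=f_0(z),\qquad\rho^F_t:=\int f^F_t\,dv,\qquad h^F_t(x,u):=f^F_t(x,\Phi_t(x,u)).
\]
Thus $h^F_t(X_t,U_t)=f_0$, $\rho^F_t=\int h^F_t\,du$, and $\rho^F_t$ is the image of $\mu$ under $X_t$.

\begin{lemma}\label{lem:char}
Let $F$ be admissible.
\begin{itemize}
\item[(i)] With $\sigma_0:=\frac12\sum_k\sigma_k\times b_k$, for each $z$ we have
\begin{equation}\label{sde}
dX_t=V_t\,dt,\qquad dV_t=\big(F(t,X_t)+\sigma_0(X_t,V_t)\big)dt+\sum_k\sigma_k(X_t,V_t)\,dW^k_t,
\end{equation}
and $f^F$ satisfies \eqref{weak} with $F$ in place of $E$.
\item[(ii)] Suppose that $\nabla_xF$ is continuous. Let $f$ and $\mathcal S$ be adapted processes with continuous paths in $L^2_{loc}$. Assume that, up to a stopping time $\tau$, $f$ satisfies \eqref{weak} with $F$ in place of $E$ and with $\int_0^t\jp{\mathcal S_s,\varphi}ds$ added to the right-hand side. Then, for $t\le\tau$ and almost every $z$,
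\[
f_t(X_t,V_t)=f_0(z)+\int_0^t\mathcal S_s(X_s,V_s)\,ds.
\]
\end{itemize}
In particular, every classical solution satisfies $f=f^E$.
\end{lemma}

\begin{proof}
(i) The map $(R,g,x,u)\mapsto R(x)u+g(x)$ is $C^2$ on $H^4\times H^4\times\T^3\times\R^3$ and linear in $(R,g)$, and $(X,U)$ is $C^1$ in time. It\^o's formula and \eqref{gauge} give \eqref{sde}, because $R\Gamma$ cancels $(V\cdot\nabla_x)\Phi$. Applying It\^o's formula to $\varphi(X_t,V_t)$ and integrating against $\mu$ yields \eqref{weak}.

(ii) For $\varphi\in C_c^\infty$ put $\varphi_t(x,v):=\varphi\big(x,R_t^T(x)(v-g_t(x))\big)$. By \eqref{gauge},
\[
d\varphi_t=-\sum_k\cL_k\varphi_t\,dW^k_t+\frac12\sum_k\cL_k^2\varphi_t\,dt.
\]
After stopping, $\varphi_t$ is bounded in $C^2$ and supported in a fixed compact set, on which $f$ and $\mathcal S$ are bounded in $L^2$. Let the superscript $\varepsilon$ denote convolution in $(x,v)$ with an even mollifier. For each $(x,v)$, $f^\varepsilon_t(x,v)$ is a semimartingale. The product rule for $f^\varepsilon_t\varphi_t$ and the stochastic Fubini theorem give
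\begin{align*}
d\jp{f_t,\varphi^\varepsilon_t}={}&\big\langle f_t,(v\cdot\nabla_x+F\cdot\nabla_v)\varphi^\varepsilon_t\big\rangle dt+\jp{\mathcal S_t,\varphi^\varepsilon_t}dt+\sum_k\big\langle f_t,\cL_k\varphi_t^\varepsilon-(\cL_k\varphi_t)^\varepsilon\big\rangle dW^k_t\\
&+\sum_k\Big\langle f_t,\frac12\cL_k^2\varphi^\varepsilon_t+\frac12(\cL_k^2\varphi_t)^\varepsilon-\cL_k(\cL_k\varphi_t)^\varepsilon\Big\rangle dt.
\end{align*}
Both sums vanish as $\varepsilon\to0$, by \eqref{noise} and dominated convergence. Now change variables by $v=\Phi_t(x,u)$ and use a countable dense family of test functions. Almost surely, $h_t:=f_t(x,\Phi_t(x,u))$ is a distributional solution of
\[
\partial_th+\nabla_x\cdot(\Phi h)+\nabla_u\cdot\big((R^TF+\Gamma)h\big)=\mathcal S_t(x,\Phi_t(x,u)).
\]
The vector field is $C^1$ in $(x,u)$ and divergence free. Testing with functions transported by the flow \eqref{ode} gives the formula.
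\end{proof}

\section{Global classical solutions: Proof of Theorem \ref{thm1}}\label{sec3}

Throughout this section $f_0$ satisfies the assumptions of Theorem \ref{thm1}. By \eqref{data} and \eqref{speed}, for admissible $F$ the density $\rho^F$ is continuous and bounded on bounded time intervals. Hence $K*\rho^F$ is admissible by \eqref{kernel}.

\subsection{Almost sure control of the velocities}
In this subsection a path of $(R,g)$ on $[0,T]$ is fixed. Constants depend only on this path, $T$, $\gamma$, $\|f_0\|_\infty$ and $\int\jp v^4d\mu$.

\begin{proposition}\label{prop:apriori}
Let $T'\le T$, and let $E$ be admissible with $E=K*\rho^E$ on $[0,T']$. Then every characteristic satisfies $\jp{U_t}\le C\jp{U_s}$ for all $s,t\in[0,T']$.
\end{proposition}

All times below lie in $[0,T']$, and we write $\rho=\rho^E$. We begin with the kinetic energy.

\begin{lemma}\label{lem:energy}
We have $M(t):=\int\jp{U_t}^2d\mu\le C$ and $\|\rho_t\|_{L^{5/3}}\le C$.
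\end{lemma}

\begin{proof}
Since $h^E\le\|f_0\|_\infty$, the usual interpolation inequality gives $\|\rho_t\|_{L^{5/3}}\le CM(t)^{3/5}$. Splitting at the distance $r=M(t)^{-1/2}$ and using H\"older's inequality, we get
\[
\mathcal I(t):=\iint\frac{\rho_t(x)\rho_t(y)}{|x-y|}\,dxdy\le CM(t)^{3/5}r^{1/5}+\frac1r\le CM(t)^{1/2}.
\]
By \eqref{ode} and \eqref{Gamma},
\[
\frac12\dot M\le\int V_t\cdot E(t,X_t)\,d\mu-\int g_t\cdot E\,\rho_t\,dx+CM.
\]
The first term equals $-\frac\gamma2\frac d{dt}\iint G(x-y)\rho_t(x)\rho_t(y)\,dxdy$. This is immediate for smooth even kernels, and it extends to $G\in W^{1,1}$ because $\rho$ is bounded. As $K$ is odd,
\[
\Big|\int g_t\cdot E\,\rho_t\,dx\Big|=\frac12\Big|\iint(g_t(x)-g_t(y))\cdot K(x-y)\rho_t(x)\rho_t(y)\,dxdy\Big|\le C\mathcal I(t).
\]
Therefore $M(t)\le C+CM(t)^{1/2}+C\int_0^tM\,ds$, and Gronwall's lemma applies.
\end{proof}

For $S\ge1$ we consider the following property.
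\begin{quote}
$(P_S)$: For every characteristic and every interval $I$ with $|I|\le S^{-3/2}$ on which $\jp{U_t}\le S$, we have $\int_I|E(t,X_t)|\,dt\le S^{-1/2}$.
\end{quote}
It holds trivially if $S\ge\sup|E|$. We shall prove it for all $S$ above a threshold that does not involve $\sup|E|$. The induction hypothesis is
\begin{equation}\label{ind}
S\ge4,\quad\text{and}\quad(P_{S'})\text{ holds for all }S'\ge2S.
\end{equation}

\begin{lemma}\label{lem:double}
Assume \eqref{ind} and put $t_1:=1/(8C_1)$. If $w\ge S$, $\jp{U_s}\le w$ and $|t-s|\le t_1$, then
\[
\jp{U_t}\le2w\quad\text{and}\quad\Big|\int_s^t|E(r,X_r)|\,dr\Big|\le2w|t-s|+1.
\]
Consequently, with $C_0:=2^{\lceil T/t_1\rceil}$,
\begin{equation}\label{compare}
\max\{\jp{U_t},S\}\le C_0\max\{\jp{U_s},S\}\quad\text{for all }s,t.
\end{equation}
\end{lemma}

\begin{proof}
As long as $\jp U\le2w$, the integral bound follows from $(P_{2w})$ by cutting time into intervals of length $(2w)^{-3/2}$. Then \eqref{speed} gives $\jp{U_t}\le w+2w(1+C_1)t_1+1\le3w/2+1<2w$. So the level $2w$ is not reached. Iterating gives \eqref{compare}.
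\end{proof}

Now fix an interval $I$ with $|I|\le S^{-3/2}$ and a characteristic $(X^*,U^*)$ with $\jp{U^*}\le S$ on $I$. Define
\[
Y_t(z):=X_t(z)-X^*_t,\qquad n_t(z):=\min\{|U_t(z)|,\,|U_t(z)-U^*_t|\}.
\]
The next lemma says that close encounters are short, despite the quadratic force.

\begin{lemma}\label{lem:straight}
There are constants $\eta\in(0,1)$ and $S_1$ with the following property. Assume \eqref{ind} with $S\ge S_1$. Let $\nu\ge S^{3/5}$ and $w:=\max\{\nu,S\}$, and let $J\subset I$ be an interval with $|J|\le\eta\nu/w^2$. Suppose that $\nu<n_s(z)\le2\nu$ and $|Y_s(z)|\le1/S$ for some $s\in J$. Then $|U_t(z)|\ge\nu/2$ on $J$, and
\[
\int_J\frac{dt}{\max\{\varepsilon,|Y_t(z)|\}^2}\le\frac8{\varepsilon\nu}\quad\text{for all }\varepsilon>0.
\]
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $\eta$. Take $S_1$ so large that $S_1^{-3/2}\le t_1$, and that $|R_t(x)-R_{t'}(x)|\le1/4$ in operator norm whenever $|t-t'|\le S_1^{-3/2}$.

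At time $s$, both $\jp{U_s}$ and $\jp{U^*_s}$ are at most $4w$. By Lemma \ref{lem:double}, they stay below $8w$ on $J$, and the integral of $|E|$ over $J$ along either characteristic is at most $8w|J|+1$. Hence \eqref{ode} and \eqref{Gamma} give, for $t\in J$,
\begin{align}
|U_t-U_s|+|U^*_t-U^*_s|&\le Cw^2|J|+2\le C\eta\nu+2,\label{dU}\\
|X_t-X_s|+|X^*_t-X^*_s|&\le Cw|J|\le C\eta\nu/w\le C\eta.\label{dX}
\end{align}
Since $|U_s|>\nu$, \eqref{dU} proves the first claim for small $\eta$ and large $S_1$.

Lift $Y$ to a continuous path in $\R^3$ with $|Y_s|\le1/S$. By \eqref{dX}, $|Y_t|\le1/S+C\eta\nu/w<\pi$ on $J$, so the Euclidean norm of the lift equals the distance on the torus. We have
\[
\dot Y_t=R_t(X_t)(U_t-U^*_t)+\big[\Phi_t(X_t,U^*_t)-\Phi_t(X^*_t,U^*_t)\big].
\]
The bracket is bounded by $CS|Y_t|\le C+C\eta\nu$. Put $\zeta:=R_s(X_s)(U_s-U^*_s)$, so that $|\zeta|>\nu$. By \eqref{dX}, $|R_t(X_t)-R_s(X_s)|\le1/4+C\eta$. Using also \eqref{dU}, we find
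\[
|\dot Y_t-\zeta|\le\Big(\frac14+C\eta\Big)|\zeta|+C\eta\nu+C\le\frac{|\zeta|}2,
\]
if $\eta$ is small and $S_1$ is large. Thus $y(t):=Y_t\cdot\zeta/|\zeta|$ satisfies $\dot y\ge\nu/2$ and $|y|\le|Y|$. The integral is therefore at most $\frac2\nu\int_\R\max\{\varepsilon,|y|\}^{-2}dy=8/(\varepsilon\nu)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Assume \eqref{ind} with $S\ge S_1$. By \eqref{kernel},
\[
\int_I|E(t,X^*_t)|\,dt\le C\int_I\int\frac{d\mu(z)\,dt}{|Y_t(z)|^2}.
\]
We split the set of $(t,z)$ into three kinds of regions. For any $\nu$ and $\varepsilon$, the velocities $u$ with $\min\{|u|,|u-U^*_t|\}\le2\nu$ fill a volume at most $C\nu^3$. Since $h^E\le\|f_0\|_\infty$, it follows that
\begin{equation}\label{volume}
\int_{\{n_t\le2\nu,\ |Y_t|\le\varepsilon\}}|Y_t|^{-2}d\mu\le C\nu^3\varepsilon.
\end{equation}

$\diamond$ \emph{The region $|Y_t|>1/S$.} By H\"older's inequality and Lemma \ref{lem:energy}, its contribution is at most
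\[
C|I|\Big(\int_{|y|>1/S}|y|^{-5}dy\Big)^{2/5}\le CS^{-3/2}S^{4/5}=CS^{-7/10}.
\]

$\diamond$ \emph{The region $|Y_t|\le1/S$, $n_t\le S^{3/5}$.} By \eqref{volume}, its contribution is at most $CS^{-3/2}S^{9/5}S^{-1}=CS^{-7/10}$.

$\diamond$ \emph{The regions $|Y_t|\le1/S$, $\nu<n_t\le2\nu$, where $\nu=2^jS^{3/5}$ and $j\ge0$.} Let $\mathcal T(\nu):=\sup_t\mu\{|U_t|\ge\nu/2\}$. Divide $I$ into $N_\nu$ intervals $J$ as in Lemma \ref{lem:straight}. Since $\nu\ge S^{1/2}$, we can achieve
\[
N_\nu\le1+\frac{S^{-3/2}w^2}{\eta\nu}\le C(1+S^{-3/2}\nu).
\]
For $\varepsilon>0$, the part where $|Y_t|\le\varepsilon$ contributes at most $CS^{-3/2}\nu^3\varepsilon$ by \eqref{volume}. On each $J$, the points $z$ that enter the region satisfy $|U(z)|\ge\nu/2$ at the midpoint of $J$, so their mass is at most $\mathcal T(\nu)$. By Lemma \ref{lem:straight}, the part where $|Y_t|>\varepsilon$ contributes at most $8N_\nu\mathcal T(\nu)/(\varepsilon\nu)$. Optimizing in $\varepsilon$ bounds the contribution of the region by
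\[
CS^{-3/4}\big(N_\nu\,\nu^2\,\mathcal T(\nu)\big)^{1/2}.
\]
If $\nu\le2C_0S$, then $N_\nu\le C$, and $\nu^2\mathcal T(\nu)\le C$ by Lemma \ref{lem:energy}. There are at most $C\log S$ such values of $\nu$. If $\nu>2C_0S$, then $N_\nu\le C\nu$. In this case \eqref{compare} shows that $|U_t(z)|\ge\nu/2$ forces $\jp v\ge\nu/(2C_0)$, so $\mathcal T(\nu)\le C\nu^{-4}$. The corresponding terms are at most $CS^{-3/4}\nu^{-1/2}$, and they are summable. Altogether these regions contribute at most $CS^{-3/4}\log S$.

We conclude that $\int_I|E(t,X^*_t)|\,dt\le CS^{-7/10}$, where $C$ does not depend on $S$. So there is a constant $S_0\ge4$ such that, for $S\ge S_0$, \eqref{ind} implies $(P_S)$. Since $E$ is bounded, $(P_S)$ holds for all $S\ge2^jS_0$ when $j$ is large. The implication just proved lets us lower $j$ one step at a time to $0$. Then \eqref{compare} with $S=S_0$ gives $\jp{U_t}\le C_0S_0\jp{U_s}$.
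\end{proof}

\subsection{Stability of the characteristics}
For a large integer $L$, let $\tau_L:=L\wedge\inf\{t:\Lambda_t\ge L\}$, and let $\Pi_L$ be the projection of $\R^3$ onto the closed ball of radius $L$. In this subsection constants are deterministic and may depend on $L$, $f_0$, $\gamma$ and the sum in \eqref{noise}. Let $\tau\le\tau_L$ be a stopping time. If $F$ is admissible and $|F|\le L$ on $[0,\tau]$, then \eqref{speed} and \eqref{data} give
\begin{equation}\label{trunc}
\jp{V_t}\le C\jp v\quad\text{and}\quad\rho^F_t\le C\qquad\text{for }t\le\tau.
\end{equation}

Let $(X^i,V^i)$, $i=1,2$, be characteristics of two such fields $F^i$, with positions lifted to $\R^3$. Suppose that they start at $z=(x,v)$ and at a point within distance $1$ of $z$. We use the anisotropic distance
\[
D_t^2:=\kappa^2|X^1_t-X^2_t|^2+|V^1_t-V^2_t|^2,\qquad\kappa:=\jp v^{2/3}.
\]
Weights of this kind appear in the kinetic Wasserstein distances of Iacobelli \cite{Ia}. Since $\jp v^2=\kappa^3$, \eqref{noise} and \eqref{trunc} give
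\[
\sum_{k\ge0}|\sigma_k(X^1,V^1)-\sigma_k(X^2,V^2)|^2\le C\big(\jp v^2|X^1-X^2|^2+|V^1-V^2|^2\big)\le C\kappa D^2.
\]
Also $2\kappa^2|X^1-X^2||V^1-V^2|\le\kappa D^2$. The exponent $2/3$ is the one that balances these two bounds. By \eqref{sde} and It\^o's formula, on $[0,\tau]$,
\begin{equation}\label{ito}
dD_t^2\le\big(C\kappa D_t^2+2D_t|F^1(t,X^1_t)-F^2(t,X^2_t)|\big)dt+d\mathcal M_t,\qquad d[\mathcal M]_t\le C\kappa D_t^4\,dt,
\end{equation}
where $\mathcal M$ is a continuous martingale. When both characteristics start at $z$, we set
\[
\delta[F^1,F^2](t):=\E\int D_{t\wedge\tau}(z)\,d\mu(z).
\]
By \eqref{trunc}, $D_{t\wedge\tau}\le C\kappa\jp v$, so $\delta[F^1,F^2]\le C$. The proof of the next estimate combines a log-Lipschitz argument in $L^1$, as in \cite{Mi}, with the truncation of exponential moments used in \cite{BCC}.

\begin{proposition}\label{prop:stab}
Let $F^i,\tilde F^i$, $i=1,2$, be admissible and bounded by $L$ on $[0,\tau]$, with $F^i=\Pi_L(K*\rho^{\tilde F^i})$ on $[0,\tau]$. Then $\delta:=\delta[F^1,F^2]$ and $\tilde\delta:=\delta[\tilde F^1,\tilde F^2]$ satisfy
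\[
\delta(t)\le C\int_0^t\big(\mm(\delta(s))+\mm(\tilde\delta(s))\big)\,ds.
\]
\end{proposition}

\begin{proof}
Apply It\^o's formula to $(D_t^2+\varepsilon)^{1/2}$. The second-order term is nonpositive by concavity. Taking expectations in \eqref{ito} and letting $\varepsilon\to0$, we get
\[
\delta(t)\le\E\int_0^{t\wedge\tau}\!\!\int\big(C\kappa D_s+|F^1(s,X^1_s)-F^2(s,X^2_s)|\big)\,d\mu\,ds.
\]
For every $\ell\ge0$, \eqref{data} gives
\[
\E\int\kappa D_{s\wedge\tau}\,d\mu\le\ell\delta(s)+C\int_{\{\kappa>\ell\}}\kappa^2\jp v\,d\mu\le\ell\delta(s)+Ce^{-\lambda\ell/2}.
\]
The choice $\ell=\frac2\lambda\log_+(1/\delta(s))$ bounds this by $C\mm(\delta(s))$. Next, let $\tilde X^i$ be the positions along the characteristics of $\tilde F^i$. For $s\le\tau$, \eqref{kernel} and \eqref{trunc} yield
\begin{align*}
\int|F^1(X^1)-F^2(X^2)|\,d\mu&\le\int|F^1(X^1)-F^1(X^2)|\,d\mu+\iint|K(y-\tilde X^1)-K(y-\tilde X^2)|\,\rho^{F^2}(y)\,dy\,d\mu\\
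&\le C\int\mm(|X^1-X^2|)\,d\mu+C\int\mm(|\tilde X^1-\tilde X^2|)\,d\mu.
\end{align*}
Since $\kappa\ge1$, Jensen's inequality for $\PP\otimes\mu$ finishes the proof.
\end{proof}

\subsection{Construction and regularity of the solution}
We now prove Theorem \ref{thm1}.

$\diamond$ \emph{Uniqueness.} Let $E^1,E^2$ be admissible with $E^i=K*\rho^{E^i}$ up to a stopping time. Stop also at $\tau_L$ and when one of the $\|E^i(t)\|_\infty$ reaches $L$. Proposition \ref{prop:stab} with $F^i=\tilde F^i=E^i$ and Osgood's lemma give $\delta=0$. Letting $L\to\infty$ shows that $E^1=E^2$ up to the given stopping time. By Lemma \ref{lem:char}, classical solutions are unique.

$\diamond$ \emph{The truncated equation.} Fix $L>\|K*\rho_0\|_\infty$ and take $\tau=\tau_L$. Define admissible fields by $F^0:=0$ and $F^{n+1}:=\Pi_L(K*\rho^{F^n})$. By Proposition \ref{prop:stab} and Fatou's lemma, the bounded function $\bar\delta:=\limsup_{n,m\to\infty}\delta[F^n,F^m]$ satisfies $\bar\delta(t)\le C\int_0^t\mm(\bar\delta)\,ds$. Hence $\bar\delta=0$.

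Given $\varepsilon>0$, choose a Lipschitz kernel $K_\varepsilon$ with $\|K-K_\varepsilon\|_{L^1}\le\varepsilon$. Using \eqref{trunc} and $|X^n_t-X^m_t|\le\int_0^t|V^n_s-V^m_s|\,ds$, we obtain
\[
\E\sup_{t\le\tau_L}\|F^{n+1}(t)-F^{m+1}(t)\|_\infty\le C\varepsilon+C_\varepsilon\int_0^L\delta[F^n,F^m](s)\,ds.
\]
So $F^n$ converges in probability, uniformly on $[0,\tau_L]\times\T^3$, to a field $F$. This field is admissible, because the $F^n$ have a common log-Lipschitz constant on $[0,\tau_L]$. Along an almost surely convergent subsequence, the flows \eqref{ode} converge pointwise to the flow of $F$. Thus $K*\rho^{F^n}\to K*\rho^F$ along this subsequence, by \eqref{trunc} and the same approximation of $K$. We conclude that $F=\Pi_L(K*\rho^F)$ on $[0,\tau_L]$.

$\diamond$ \emph{Removal of the truncation.} Put $E^L:=K*\rho^F$ and $\zeta_L:=\tau_L\wedge\inf\{t:\|E^L(t)\|_\infty\ge L\}$. On $[0,\zeta_L]$ we have $F=E^L$, so $E^L=K*\rho^{E^L}$ there. Fix $T$. Proposition \ref{prop:apriori} and \eqref{data} give
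\begin{equation}\label{tail}
h^{E^L}_t(x,u)\le Ce^{-c|u|^{2/3}}\quad\text{for }t\le\zeta_L\wedge T,
\end{equation}
where $C,c>0$ depend on the noise path but not on $L$. Hence $\|E^L(t)\|_\infty$ is bounded on this interval independently of $L$, and $\zeta_L\ge T$ for all large $L$. By the uniqueness step, $E^L=E^{L'}$ on $[0,\zeta_L\wedge\zeta_{L'}]$. The fields $E^L$ therefore define an admissible field $E$ on $[0,\infty)$ with $E=K*\rho^E$. By Lemma \ref{lem:char}, $f:=f^E$ satisfies \eqref{weak}.

$\diamond$ \emph{Classical regularity.} Fix a noise path and $t\le T$. Consider the solutions of \eqref{ode} that pass through $(x,u)$ and $(x',u)$ at time $t$, where $r:=|x-x'|$ is small. Let $\Delta_s$ be their distance at time $s\le t$. Their speeds are at most $C\jp u$, so \eqref{Gamma} gives $|\dot\Delta|\le C\jp u^2\Delta+C\mm(\Delta)$. As long as $\Delta<1$, the quantity $1+\jp u^2+\log(1/\Delta_s)$ therefore has a logarithmic derivative bounded by $C$. With $\vartheta:=e^{-CT}$, it follows that $\Delta_0\le e^{1+\jp u^2}r^\vartheta$ whenever the right-hand side is less than $1$. Since $f_0$ is bounded and Lipschitz, this and \eqref{tail} give
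\[
|h^E_t(x,u)-h^E_t(x',u)|\le C\min\big\{e^{\jp u^2}r^\vartheta,\ e^{-c|u|^{2/3}}\big\}.
\]
Integrating in $u$, and splitting at $\jp u^2=\frac\vartheta2\log(1/r)$, we find
\[
|\rho_t(x)-\rho_t(x')|\le C\exp\big(-c(\log(1/r))^{1/3}\big).
\]
This is a Dini modulus of continuity. By classical potential theory \cite[Chapter 4]{GT},
\[
\nabla_xE(t,x)=\int_{\T^3}\nabla K(y)\big(\rho_t(x-y)-\rho_t(x)\big)\,dy,
\]
and this function is continuous in $(t,x)$ by dominated convergence. So the flow is $C^1$, and $f$ and $\nabla_{x,v}f$ are continuous. Thus $f$ is a global classical solution.

$\diamond$ \emph{Proof of \eqref{H1}.} Let $\tau:=\tau_L\wedge\inf\{t:\|E(t)\|_{C^1}\ge L\}$. These stopping times tend to infinity with $L$. Constants are now deterministic and depend on $L$. Apply \eqref{ito} with $F^1=F^2=E$ to the characteristics starting at $z$ and $z'$, where $|z-z'|\le1$. Since $|E(t,X^1)-E(t,X^2)|\le CD$, It\^o's formula shows that $e^{-C\kappa t}D_t^{20}$, stopped at $\tau$, is a nonnegative supermartingale for a suitable $C$. The maximal inequality for supermartingales gives
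\[
\E\sup_{t\le\tau}D_t^{10}\le2e^{C\kappa}D_0^{10}\le Ce^{C\kappa}|z-z'|^{10}.
\]
By Fatou's lemma, the Jacobian matrix $J_t(z)$ of $z\mapsto(X_t,V_t)$ satisfies $\E\sup_{t\le\tau}|J_t(z)|^{10}\le Ce^{C\kappa}$. Since $\det J_t=1$, we have $|J_t^{-1}|\le|J_t|^5$. Also $\nabla f_t(X_t,V_t)=J_t^{-T}\nabla f_0(z)$. Changing variables and using \eqref{trunc}, we get
\[
\E\sup_{t\le\tau}\iint e^{\lambda'|v|^{2/3}}|\nabla f_t|^2\,dxdv\le C\int e^{C(1+\lambda')\kappa}|\nabla f_0(z)|^2\,dz<\infty.
\]
Letting $L\to\infty$ proves \eqref{H1}, and the proof of Theorem \ref{thm1} is complete.

\section{Loss of regularity below the critical decay: Proof of Theorem \ref{thm2}}\label{sec4}

We take the noise of Theorem \ref{thm2}, fix $\theta\in(0,2/3)$, and set
\[
f_0(x,v):=c_\theta\,e^{-\jp v^\theta}\Big(1+\frac{v_3}{2\jp v}\cos x_1\Big),
\]
where $c_\theta$ normalizes the mass. This function is smooth and positive, and all its derivatives have the stated decay.

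Consider the characteristics for $F=0$. Write $v=(r\cos\alpha,-r\sin\alpha,v_3)$, and let $\xi$ be the first component of the position. The noise rotates the velocity about the third axis. So $r$ and $v_3$ are conserved, and
\begin{equation}\label{reduced}
d\xi_t=r\cos\alpha_t\,dt,\qquad d\alpha_t=\cos\xi_t\,dW^1_t+\sin\xi_t\,dW^2_t=:dB_t.
\end{equation}
Let $\Xi_t(\xi,\alpha,r)$ be the initial value $\xi_0$ of the solution that reaches $(\xi,\alpha)$ at time $t$. It does not depend on $v_3$. The transported density is
\begin{equation}\label{explicit}
f_t(x,v)=c_\theta\,e^{-\jp v^\theta}\Big(1+\frac{v_3}{2\jp v}\cos\Xi_t(x_1,\alpha,r)\Big).
\end{equation}
The second term is odd in $v_3$, so $\rho_t$ is constant and $K*\rho_t=0$. By Lemma \ref{lem:char}, $f$ is a global classical solution of the nonlinear equation \eqref{svp}.

For a fixed starting point put $d\tilde B_t:=-\sin\xi_t\,dW^1_t+\cos\xi_t\,dW^2_t$. By L\'evy's characterization, $B$ and $\tilde B$ are independent Brownian motions. We may differentiate \eqref{reduced} with respect to its initial point, see \cite{Ku}. It\^o's formula shows that the Jacobian determinant of $(\xi_0,\alpha_0)\mapsto(\xi_t,\alpha_t)$ equals $1$. For $r\ge1$, the quantities
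\[
p_t:=\partial_{\alpha_0}\alpha_t,\qquad q_t:=-r^{-1/3}\partial_{\alpha_0}\xi_t
\]
never vanish together, and they solve
\begin{equation}\label{pq}
dq_t=r^{2/3}(\sin\alpha_t)\,p_t\,dt,\qquad dp_t=-r^{1/3}q_t\,d\tilde B_t,\qquad(p_0,q_0)=(1,0).
\end{equation}
Inverting the Jacobian matrix gives
\begin{equation}\label{inverse}
(\partial_\xi\Xi_t,\partial_\alpha\Xi_t)(\xi_t,\alpha_t,r)=(p_t,r^{1/3}q_t).
\end{equation}

The generator of $(\alpha,p,q)$ is $r^{2/3}\cG_{\sin\alpha}+\frac12\partial_\alpha^2$, where
\[
\cG_a:=a\,p\,\partial_q+\frac12q^2\partial_p^2.
\]
For constant $a$ this is a nilpotent linear system. The positivity of its Lyapunov exponent and the two-thirds scaling are known, see Pinsky and Wihstutz \cite{PW} and Baxendale and Goukasian \cite{BG}. We need a finite-time version with a coefficient that changes sign, so we give a direct proof.

\begin{lemma}\label{lem:lyap}
There are $c_0>0$ and a smooth function $H$ on $\R^2\setminus\{0\}$ such that $H-\log|(p,q)|$ is homogeneous of degree zero and $\cG_1H\ge c_0$.
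\end{lemma}

\begin{proof}
Let $\beta:=4^{-1/3}$, $P:=p+\beta q$ and $Q:=\beta q$. Then
\[
\cG_1=\beta\big[(P-Q)(\partial_P+\partial_Q)+2Q^2\partial_P^2\big].
\]
Put $N:=P^2+Q^2$, $H_0:=\frac12\log N$ and $\psi:=(P^2-Q^2)/N$. We compute
\[
\cG_1H_0=\beta\Big[\frac{P^2-Q^2}N+2Q^2\,\frac{Q^2-P^2}{N^2}\Big]=\beta\psi^2.
\]
Where $\psi=0$, we have $|P|=|Q|\ne0$ and $\partial_P\psi=4PQ^2/N^2\neq0$. At such points $\cG_1(\psi^2)=q^2(\partial_P\psi)^2>0$. The functions $\psi^2$ and $\cG_1(\psi^2)$ are continuous and homogeneous of degree zero. By compactness of the unit circle, $H:=H_0+\varepsilon_0\psi^2$ works for small $\varepsilon_0>0$.
\end{proof}

\begin{proposition}\label{prop:growth}
For every $t>0$ and $\theta'\in(0,2/3)$,
\[
\lim_{r\to\infty}\ \sup_{\xi_0,\alpha_0}\PP\big(\log|(p_t,q_t)|\le r^{\theta'}\big)=0.
\]
\end{proposition}

\begin{proof}
For $a\ne0$ let $H^a(p,q):=H(p,a^{-1/3}q)$, with the real cube root. Scaling gives
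\[
\cG_{a'}H^a(p,q)=|a|^{2/3}(\cG_{a'/a}H)(p,a^{-1/3}q).
\]
Thus $\cG_aH^a\ge c_0|a|^{2/3}$. For $\varepsilon\in(0,1/2)$ and $|a|\le2\varepsilon$ we also get $\cG_aH^\varepsilon\ge-C\varepsilon^{2/3}$, with $C$ independent of $\varepsilon$.

Choose a smooth $\chi:\R\to[0,1]$ that vanishes for $|a|\le\varepsilon$ and equals $1$ for $|a|\ge2\varepsilon$. Define
\[
\mathcal H(a,p,q):=\chi(a)H^a(p,q)+(1-\chi(a))H^\varepsilon(p,q).
\]
Then $\cG_a\mathcal H\ge c_0|a|^{2/3}-C_2\varepsilon^{2/3}$, with $C_2$ independent of $\varepsilon$. The function $\mathcal H-\log|(p,q)|$ is smooth, and homogeneous of degree zero in $(p,q)$. So for $|a|\le1$ this function, $\partial_a\mathcal H$, $\partial_a^2\mathcal H$ and $q\partial_p\mathcal H$ are bounded by a constant $C_\varepsilon$. It\^o's formula for $\mathcal H(\sin\alpha_t,p_t,q_t)$ now gives
\[
\log|(p_t,q_t)|\ge r^{2/3}\Big(c_0\int_0^t|\sin\alpha_s|^{2/3}ds-C_2\varepsilon^{2/3}t\Big)-C_\varepsilon(1+t)+\mathcal M_t,
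\]
where $\mathcal M$ is a martingale with $\E\mathcal M_t^2\le C_\varepsilon r^{2/3}t$. Since $\alpha_s=\alpha_0+B_s$, the time integral is at least
\[
\mathcal A:=\min_{\alpha\in[0,2\pi]}\int_0^t|\sin(\alpha+B_s)|^{2/3}ds.
\]
This random variable is almost surely positive, and its law does not depend on $(\xi_0,\alpha_0,r)$. By Chebyshev's inequality, $r^{-2/3}\mathcal M_t\to0$ in probability, uniformly in the starting point. Therefore
\[
\limsup_{r\to\infty}\ \sup_{\xi_0,\alpha_0}\PP\big(\log|(p_t,q_t)|\le r^{\theta'}\big)\le\PP\big(c_0\mathcal A\le2C_2\varepsilon^{2/3}t\big).
\]
The right-hand side tends to $0$ with $\varepsilon$.
\end{proof}

$\diamond$ \emph{Proof of (i).} Fix $t>0$ and $\theta'\in(\theta,2/3)$. For $n\ge1$ consider the set of initial points
\[
\mathcal D_n:=\{(x,v):|\sin x_1|\ge1/2,\ n\le r\le n+1,\ 1\le v_3\le2\}.
\]
Its measure is at least $cn$. We have $|\partial_\alpha f|\le r|\nabla_vf|$. Hence \eqref{explicit} and \eqref{inverse} give, for $z\in\mathcal D_n$,
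\[
|\nabla f_t|(X_t(z),V_t(z))\ge cn^{-2}e^{-Cn^\theta}|(p_t,q_t)(z)|.
\]
Let $\Omega_n$ be the event that $\log|(p_t,q_t)(z)|>n^{\theta'}$ on at least half of $\mathcal D_n$ in measure. By Fubini's theorem, Markov's inequality and Proposition \ref{prop:growth}, $\PP(\Omega_n)\to1$. So almost surely infinitely many $\Omega_n$ occur. The flow preserves volume. On $\Omega_n$ we therefore have $|\nabla f_t|\ge cn^{-2}\exp(n^{\theta'}-Cn^\theta)$ on a set of measure at least $cn/2$. Both quantities tend to infinity, which proves (i).

$\diamond$ \emph{Proof of (ii).} Let $\tilde E$ be the field of $\tilde f$, and put $w:=\tilde f-f$. Apply Lemma \ref{lem:char}(ii) to $\tilde f$ with $F=0$ and $\mathcal S=-\tilde E\cdot\nabla_v\tilde f$. For $t\le\tau$ this gives
\[
w_t(X_t,V_t)=-\int_0^t(\tilde E\cdot\nabla_v\tilde f)(t',X_{t'},V_{t'})\,dt'.
\]
The flow with $F=0$ preserves both volume and $|v|$, and hence the norm of $H^0_m$. Since $K*\rho=0$, $K\in L^1$ and $m>3$, we have
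\[
\|\tilde E\|_{L^2}=\Big\|K*\int w\,dv\Big\|_{L^2}\le C\|w\|_{H^0_m}.
\]
The Sobolev embedding in $x$ gives $\sup_x\int|\nabla_v\tilde f|^2\jp v^m\,dv\le C\|\tilde f\|_{H^3_m}^2$. Consequently
\[
\|w_t\|_{H^0_m}\le C\int_0^t\|\tilde f_{t'}\|_{H^3_m}\|w_{t'}\|_{H^0_m}\,dt'\quad\text{for }t\le\tau.
\]
Gronwall's lemma shows that $\tilde f=f$ on $[0,\tau]$. For each $t>0$ we thus have $f_t\in H^1$ on the event $\{\tau>t\}$. By (i), this event has probability zero. Hence $\tau=0$ almost surely, and the proof of Theorem \ref{thm2} is complete.

\end{document}
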